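\documentclass[a4paper,11pt]{article}
\usepackage[left=2.2cm,right=2.2cm,top=2cm,bottom=3cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\de}{\mathrm{d}}
\newcommand{\br}{\bar{\rho}}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{corollary}[definition]{Corollary}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{remark}[definition]{Remark}
\newtheorem{assumption}[definition]{Assumption}
\newtheorem*{theorem*}{Theorem}
\numberwithin{equation}{section}
\allowdisplaybreaks

\title{A short proof of the central limit theorem\\ for nonlinear conservative SPDEs}
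\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the central limit theorem of Clini and Fehrman for generalized Dean--Kawasaki equations.
The argument tests the kinetic formulation with two fixed functions of the velocity variable. It needs no smoothing of the coefficients, no Moser iteration and no uniqueness theory.
It gives convergence in mean square, with a rate, also for the rough coefficients for which the original theorem gives convergence in probability, such as the square root.
\end{abstract}

\section{Introduction}

This paper concerns nonnegative solutions of the conservative stochastic PDE
\begin{equation}\label{eq:spde}
\partial_t\rho^\epsilon=\Delta\phi(\rho^\epsilon)-\nabla\cdot\nu(\rho^\epsilon)-\sqrt{\epsilon}\,\nabla\cdot\big(\sigma(\rho^\epsilon)\circ\dot\xi^\epsilon\big)\quad\text{in }\T^d\times(0,T),\qquad\rho^\epsilon(\cdot,0)=\rho_0,
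\end{equation}
where $\rho_0$ is a random positive constant and the spatially correlated noises $\xi^\epsilon$ approximate a noise $\xi$, which may be white.
Without noise the solution is $\br\equiv\rho_0$.
Linearizing at $\br$ suggests that the fluctuations $v^\epsilon:=\epsilon^{-1/2}(\rho^\epsilon-\br)$ approach the solution of the Langevin equation
\begin{equation}\label{eq:ou}
\partial_tv=\Delta\big(\dot\phi(\br)v\big)-\nabla\cdot\big(\dot\nu(\br)v+\sigma(\br)\dot\xi\big)\quad\text{in }\T^d\times(0,T),\qquad v(\cdot,0)=0.
\end{equation}
Equations of the form \eqref{eq:spde} serve as continuum models for conservative particle systems. The main examples are $\phi(z)=z^m$ and $\sigma(z)=z^{m/2}$.
Their well-posedness, in the class of stochastic kinetic solutions, is due to Fehrman and Gess \cite{FG24}.

Clini and Fehrman \cite{CF23} proved that $v^\epsilon\to v$ in probability, with a rate, in the scaling regime
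\begin{equation}\label{eq:regime}
\lim_{\epsilon\to0}\sqrt\epsilon\,\big(\|F_1^\epsilon\|_\infty+\|F_2^\epsilon\|_\infty+\|F_3^\epsilon\|_\infty\big)=0.
\end{equation}
The functions $F_i^\epsilon$, defined in Assumption \ref{a:noise}, measure the roughness of $\xi^\epsilon$.
Under further conditions on the coefficients near zero, which exclude $\sigma(z)=\sqrt z$, they also proved convergence in $L^2(\Omega)$.
We derive both statements from a single estimate.

\begin{theorem*}[Theorems \ref{t:l2} and \ref{t:prob} below]
Suppose that Assumptions \ref{a:data}, \ref{a:noise} and \ref{a:coef} hold, and let $\rho^\epsilon$ be a stochastic kinetic solution of \eqref{eq:spde}.
Let $T>0$, and let either $\tau=2$ and $\beta>\frac d2$, or $\tau=\infty$ and $\beta>\frac d2+1$.
With $D_n^\epsilon$ the error in the $n$-th Fourier mode of the noise, defined in \eqref{eq:Dn}, set
\begin{equation}\label{eq:rate}
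\mathcal E_\epsilon:=\epsilon\big(\|F_1^\epsilon\|_\infty+\|F_3^\epsilon\|_\infty\big)^2+\epsilon\|F_3^\epsilon\|_\infty+\sum_{n\in\Z^d\setminus\{0\}}|n|^{2-\frac4\tau-2\beta}D_n^\epsilon .
\end{equation}
Then $\mathcal E_\epsilon\to0$ in the regime \eqref{eq:regime}, and there is a constant $C$ such that, for all $\epsilon>0$ and $a>0$,
\begin{enumerate}
\item[i)] $\P\big(\|v^\epsilon-v\|_{L^\tau([0,T];H^{-\beta}(\T^d))}>a\big)\leq Ca^{-2}\mathcal E_\epsilon$;
\item[ii)] $\E\big[\|v^\epsilon-v\|^2_{L^\tau([0,T];H^{-\beta}(\T^d))}\big]\leq C\mathcal E_\epsilon$.
\end{enumerate}
\end{theorem*}

This contains the main theorem of \cite{CF23}.
The initial data, the noise, the topologies and the scaling regime are the same, and the rates are at least as good (Remark \ref{r:rates}).
The additional hypotheses on the coefficients in \cite[Assumptions 2.8 and 2.9]{CF23} are not needed for either part.

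\subsection{Structure of the paper}

The introduction closes with an account of the method and of earlier work.
Section \ref{s:prelim} lists the hypotheses and recalls what it means to solve \eqref{eq:ou} and \eqref{eq:spde}.
Section \ref{s:clt} contains the proof: first an entropy estimate, then the theorem in $L^2(\Omega)$, and finally the theorem in probability and an extension to unbounded initial data.

\subsection{Methods and relevant literature}

\noindent\emph{\textbf{Overview of the methods.}}

\noindent
A kinetic solution is only required to satisfy the equation after its small and large values have been cut off, whereas convergence of distributions is a statement about $\rho^\epsilon$ itself.
In \cite{CF23} this is resolved in two stages.
The theorem is first proved for regular coefficients, through approximating equations and $L^h$-estimates.
A stochastic Moser iteration then keeps the solution away from zero with high probability, and a localized uniqueness theorem transfers the result to rough coefficients.

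We keep the cutoff instead.
Fix $\theta\in C_c^\infty((0,\infty))$ equal to one near $\br$, and consider the truncated fluctuation
\[
w^\epsilon=\epsilon^{-1/2}\int_{\br}^{\rho^\epsilon}\theta(z)\,dz .
\]
The definition of a solution provides an equation for $w^\epsilon$ with bounded nonlinearities.
It differs from \eqref{eq:ou} by Taylor remainders, by It\^o corrections, and by $\epsilon^{-1/2}$ times the kinetic measure on the support of $\dot\theta$.
A second test function produces a convex entropy that is quadratic near $\br$ and affine near zero and infinity.
Its balance law shows that the entropy and the relevant part of the kinetic measure are of order $\epsilon\|F_3^\epsilon\|_\infty$.
The entropy dominates both the Taylor remainders and $\sqrt\epsilon\,|v^\epsilon-w^\epsilon|$.
These errors therefore have mass of order $\sqrt\epsilon\,\|F_3^\epsilon\|_\infty$, which vanishes in the regime \eqref{eq:regime}.
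Small mass is enough, because finite measures embed in $H^{-\beta}$ for $\beta>\frac d2$.
No pointwise bound on $\rho^\epsilon$ is required.

The proof uses only the definition of a solution, the Sobolev chain rule and elementary stochastic calculus.

\bigskip
\noindent\emph{\textbf{Overview of the literature.}}

\noindent
The two-stage scheme originates with Dirr, Fehrman and Gess \cite{DFG20}, who treat a model of the exclusion process around nonconstant profiles. Popat \cite{Pop25} extends it to bounded domains.
Higher order expansions for linear diffusion are obtained by Gess, Wu and Zhang \cite{GWZ24}.
We do not address these other settings.

Several ingredients below are borrowed.
The comparison of Fourier modes by variation of constants follows \cite{CF23}, and our entropy estimate is a truncated form of the quadratic case of \cite[Proposition 3.2]{CF23}.
The removal of a velocity cutoff at infinity follows \cite{FG24}.
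Dirr, Wu and Zimmer \cite{DWZ26} also split the fluctuation field with a velocity cutoff and apply the kinetic formulation directly, in order to identify the variance of its short-time increments.
Relative entropy goes back to Dafermos \cite{Daf79} and DiPerna \cite{DiP79}.
The plan of truncating a fluctuation, and controlling the resulting defects by entropy and dissipation, is modelled on the fluid limits of renormalized solutions of the Boltzmann equation \cite{BGL93,GL02}.

\section{Preliminaries and solution theory}\label{s:prelim}

\subsection{Hypotheses and notations}

We work on $\T^d=\R^d/\Z^d$, and on a filtered probability space satisfying the usual conditions and carrying independent $\R^d$-valued $(\F_t)$-Brownian motions $(B^k)_{k\in\N}$.
A dot on a function of $z$ denotes its derivative.
We write
\[
e_n(x)=e^{2\pi in\cdot x},\qquad\hat u_n=\int_{\T^d}u\,e_n,\qquad\|u\|_{H^{-\beta}}^2=\sum_{n\in\Z^d}(1+|n|^2)^{-\beta}|\hat u_n|^2 .
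\]

\begin{assumption}[Initial data]\label{a:data}
The initial datum $\rho_0$ is $\F_0$-measurable and constant in space, and $\ell\leq\rho_0\leq L$ almost surely for some numbers $0<\ell\leq L<\infty$.
\end{assumption}

\begin{assumption}[Noise]\label{a:noise}
We have $\xi^\epsilon=\sum_kf_k^\epsilon B^k$ and $\xi=\sum_kf_kB^k$, for real functions $f_k^\epsilon\in C^1(\T^d)$ and $f_k=f_k^0\in L^2(\T^d)$.
For $\epsilon>0$ the sums
\[
F_1^\epsilon=\sum_k(f_k^\epsilon)^2,\qquad F_2^\epsilon=\sum_kf_k^\epsilon\nabla f_k^\epsilon,\qquad F_3^\epsilon=\sum_k|\nabla f_k^\epsilon|^2
\]
are continuous, and $\nabla\cdot F_2^\epsilon=\frac12\Delta F_1^\epsilon=0$.
There is a constant $C_0$ such that, for all $u\in L^2(\T^d)$,
\begin{equation}\label{eq:bessel}
\sup_{\epsilon\geq0}\sum_k\Big|\int_{\T^d}uf_k^\epsilon\Big|^2\leq C_0\|u\|_{L^2}^2,\qquad\lim_{\epsilon\to0}\sum_k\Big|\int_{\T^d}u(f_k^\epsilon-f_k)\Big|^2=0.
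\end{equation}
\end{assumption}

Harmonic functions on the torus are constant, so \emph{$F_1^\epsilon$ is constant and $F_2^\epsilon=0$}.
By Jensen's inequality,
\begin{equation}\label{eq:jensen}
\sum_k\Big|\int_{\T^d}u\,\nabla f_k^\epsilon\Big|^2\leq\|F_3^\epsilon\|_\infty\|u\|_{L^2}^2 .
\end{equation}
Both \eqref{eq:bessel} and \eqref{eq:jensen} extend to complex $u$. In particular
\begin{equation}\label{eq:Dn}
D_n^\epsilon:=\sum_k\Big|\int_{\T^d}e_n(f_k^\epsilon-f_k)\Big|^2\quad\text{satisfies}\quad D_n^\epsilon\leq4C_0\quad\text{and}\quad\lim_{\epsilon\to0}D_n^\epsilon=0.
\end{equation}

\begin{assumption}[Coefficients]\label{a:coef}
The functions $\phi,\sigma\colon[0,\infty)\to\R$ and $\nu\colon[0,\infty)\to\R^d$ are continuous, and of class $C^{1,1}_{\mathrm{loc}}$ on $(0,\infty)$. We have $\dot\phi>0$ on $(0,\infty)$ and, for some $c>0$,
\begin{equation}\label{eq:osc}
\sup_{y\in[0,z]}\sigma^2(y)\leq c\,\big(1+z+\sigma^2(z)\big)\qquad\text{for all }z\geq0.
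\end{equation}
\end{assumption}

Assumptions \ref{a:data} and \ref{a:noise} are those of the main theorem of \cite{CF23}.
Assumption \ref{a:coef} is a part of \cite[Assumption 2.6]{CF23}.
The remaining conditions there ensure, by \cite{FG24}, that a solution exists and is unique.
We do not use them, since our estimates hold for any solution.

\subsection{The generalized Ornstein--Uhlenbeck process}

Testing \eqref{eq:ou} with $e_n$ shows that its weak solution has the Fourier modes
\begin{equation}\label{eq:modes}
\de\hat v_n=-\lambda_n\hat v_n\,\de t+\sigma(\br)\sum_k\Big(\int_{\T^d}f_k\nabla e_n\Big)\cdot\de B^k,\qquad\hat v_n(0)=0,
\end{equation}
where $\lambda_n:=4\pi^2|n|^2\dot\phi(\br)-2\pi i\,n\cdot\dot\nu(\br)$. In particular $\hat v_0=0$.
For a complex martingale $N$ we write $\langle N\rangle=\langle\operatorname{Re}N\rangle+\langle\operatorname{Im}N\rangle$.
The following estimate is standard.

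\begin{lemma}\label{l:conv}
Let $\lambda$ be a bounded $\F_0$-measurable complex random variable with $\operatorname{Re}\lambda\geq\gamma>0$, and let $N$ be a continuous square integrable martingale with $N_0=0$. Then $Z_t=\int_0^te^{-\lambda(t-s)}\de N_s$ satisfies
\[
\E\|Z\|_{L^2(0,T)}^2\leq\frac1{2\gamma}\,\E\langle N\rangle_T,\qquad\E\|Z\|_{L^\infty(0,T)}^2\leq16\,\E\langle N\rangle_T .
\]
\end{lemma}

\begin{proof}
The first bound follows from the It\^o isometry and Fubini's theorem.
For the second, write $\lambda=b+i\omega$ and $\tilde N_t=\int_0^te^{i\omega s}\de N_s$, so that $\langle\tilde N\rangle=\langle N\rangle$. Integration by parts gives
\[
|Z_t|=\Big|\tilde N_t-b\int_0^te^{-b(t-s)}\tilde N_s\,ds\Big|\leq2\sup_{s\leq T}|\tilde N_s| ,
\]
and Doob's inequality concludes the proof.
\end{proof}

With \eqref{eq:bessel}, the lemma shows that \eqref{eq:modes} defines an element $v$ of $L^2(\Omega;L^\tau([0,T];H^{-\beta}))$ for the exponents in the main theorem.

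\subsection{The generalized Dean--Kawasaki equation}

We recall the notion of solution from \cite{FG24}, as stated in \cite[Definition 2.19]{CF23}, omitting the terms that contain $F_2^\epsilon=0$.
Let $Q_t=\T^d\times(0,\infty)\times[0,t]$. Given $\rho$, we record the It\^o correction as a nonnegative measure on $Q_T$:
\[
\mu:=\frac\epsilon2\,F_3^\epsilon(x)\,\sigma^2(z)\,\delta_{\rho(x,t)}(dz)\,dx\,dt .
\]

\begin{definition}\label{d:sol}
A \emph{stochastic kinetic solution} of \eqref{eq:spde} is a nonnegative, predictable, almost surely continuous $L^1(\T^d)$-valued process $\rho\in L^1(\Omega\times[0,T]\times\T^d)$ with the following properties.
\begin{enumerate}
\item[(i)] Almost surely, $\int_{\T^d}\rho(x,t)\,dx=\rho_0$ for all $t\in[0,T]$.
\item[(ii)] We have $\sigma(\rho)\in L^2(\Omega\times[0,T]\times\T^d)$ and $\nu(\rho)\in L^1(\Omega\times[0,T]\times\T^d)$.
\item[(iii)] For all $K\in\N$ we have $(\rho\wedge K)\vee K^{-1}\in L^2(\Omega\times[0,T];H^1(\T^d))$.
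\end{enumerate}
Moreover, there is a predictable, nonnegative, locally finite random measure $q$ on $Q_T$, the \emph{kinetic measure}, such that:
\begin{enumerate}
\item[(iv)] $q\geq\dot\phi(z)|\nabla\rho|^2\delta_{\rho(x,t)}(dz)\,dx\,dt$;
\item[(v)] $\E\,q(\T^d\times[M,M+1]\times[0,T])\to0$ as $M\to\infty$;
\item[(vi)] almost surely, for all $\psi\in C_c^\infty(\T^d\times(0,\infty))$ and $t\in[0,T]$,
\begin{equation}\label{eq:kinetic}
\begin{aligned}
\int_{\T^d}\int_{\rho_0}^{\rho(x,t)}\psi(x,z)\,dz\,dx
={}&-\int_0^t\!\!\int_{\T^d}\Big(\dot\phi(\rho)+\frac\epsilon2F_1^\epsilon\dot\sigma^2(\rho)\Big)\nabla\rho\cdot(\nabla_x\psi)(x,\rho)\\
&-\int_0^t\!\!\int_{\T^d}\psi(x,\rho)\,\nabla\cdot\nu(\rho)+\int_{Q_t}\partial_z\psi\,\de(\mu-q)\\
&-\sqrt\epsilon\sum_k\int_0^t\Big(\int_{\T^d}\psi(x,\rho)\,\nabla\big(\sigma(\rho)f_k^\epsilon\big)\Big)\cdot\de B^k .
\end{aligned}
\end{equation}
\end{enumerate}
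\end{definition}

The left-hand side of \eqref{eq:kinetic} is the increment of $\iint\chi\psi$ for the kinetic function $\chi=\mathbf 1_{\{0<z<\rho\}}$.

\section{The central limit theorem for fluctuations}\label{s:clt}

\subsection{The truncated equation and the entropy estimate}

Assumptions \ref{a:data}, \ref{a:noise} and \ref{a:coef} are in force in this subsection and the next.
We fix $\epsilon>0$ and write $\rho=\rho^\epsilon$ and $\rho_t=\rho(\cdot,t)$.
For a continuous function $g$ on $[0,\infty)$, we denote its primitive vanishing at $\br$ by
\[
[g](z):=\int_{\br}^zg(y)\,dy .
\]
We first remove all gradients of $\rho$ from the kinetic formulation.

\begin{lemma}\label{l:eq}
Let $\eta\in C_c^\infty((0,\infty))$ and $\varphi\in C^\infty(\T^d;\mathbb C)$. Almost surely, for all $t\in[0,T]$,
\begin{equation}\label{eq:trunc}
\begin{aligned}
\int_{\T^d}[\eta](\rho_t)\varphi
={}&\int_0^t\!\!\int_{\T^d}\Big(\big[\eta\dot\phi+\tfrac\epsilon2F_1^\epsilon\eta\dot\sigma^2\big](\rho)\,\Delta\varphi+[\eta\dot\nu](\rho)\cdot\nabla\varphi\Big)+\int_{Q_t}\varphi\,\dot\eta\,\de(\mu-q)\\
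&+\sqrt\epsilon\sum_k\int_0^t\Big(\int_{\T^d}\big((\eta\sigma)(\br)+[\eta\dot\sigma](\rho)\big)f_k^\epsilon\,\nabla\varphi-[\dot\eta\sigma](\rho)\,\varphi\,\nabla f_k^\epsilon\Big)\cdot\de B^k .
\end{aligned}
\end{equation}
\end{lemma}

\begin{proof}
Take $\psi(x,z)=\varphi(x)\eta(z)$ in \eqref{eq:kinetic}.
If $g\in C_c((0,\infty))$, Definition \ref{d:sol}(iii) and the chain rule give $g(\rho)\nabla\rho=\nabla\big([g](\rho)\big)$.
An integration by parts then yields the drift in \eqref{eq:trunc}.
For the noise, put $A=(\eta\sigma)(\br)+[\eta\dot\sigma]$. Since $\eta\sigma=A+[\dot\eta\sigma]$, we have
\[
\eta(\rho)\nabla\big(\sigma(\rho)f_k^\epsilon\big)=\nabla\big(A(\rho)f_k^\epsilon\big)+[\dot\eta\sigma](\rho)\nabla f_k^\epsilon ,
\]
and we integrate the first term by parts.
The primitives are bounded, so the resulting series converge by \eqref{eq:bessel} and \eqref{eq:jensen}.
\end{proof}

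Let $J=[\ell/4,4L]$. Fix $\theta,\kappa\in C_c^\infty((0,\infty);[0,1])$, depending only on $\ell$ and $L$, such that
\[
\theta=1\text{ on }[\ell/2,2L],\qquad\kappa=1\text{ on }\operatorname{supp}\theta,\qquad\operatorname{supp}\kappa\subseteq J .
\]
The coefficients will enter the estimates only through three numbers: a number $\alpha\in(0,1]$ such that $\dot\phi(\br)\geq\alpha$ almost surely, and
\[
S:=1+\sup_J\big(|\sigma|+|\dot\sigma|\big),\qquad\Lambda:=1+\operatorname{Lip}_J(\dot\phi)+\operatorname{Lip}_J(\dot\nu).
\]
Until the end of Section \ref{s:l2}, the letter $C$ denotes constants depending only on $d,T,\beta,\ell,L$ and $C_0$.
Our entropy is the nonnegative convex function
\[
H(z):=\int_{\br}^z(z-y)\,\kappa(y)\,dy .
\]

\begin{lemma}\label{l:dom}
Let $g$ be continuous and supported in $J$, and let $z\geq0$.
\begin{enumerate}
\item[(i)] We have $|[g](z)|\leq C\|g\|_\infty$ and $|[g](z)|^2\leq C\|g\|_\infty^2H(z)$.
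\item[(ii)] If $|g(y)|\leq K|y-\br|$ for all $y$, then $|[g](z)|\leq CKH(z)$.
\item[(iii)] We have $|z-\br-[\theta](z)|\leq CH(z)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $r=|z-\br|$. Since $\kappa=1$ within distance $\ell/2$ of $\br$,
\[
H(z)\geq\tfrac12\,r\,(r\wedge\tfrac\ell2),\qquad\text{and hence}\qquad(r\wedge4L)^2+r\,\mathbf 1_{\{r>\ell/2\}}\leq CH(z).
\]
The quantities to be estimated are at most $\|g\|_\infty(r\wedge4L)$ in (i), at most $K(r\wedge4L)^2$ in (ii), and at most $r\,\mathbf 1_{\{r>\ell/2\}}$ in (iii).
\end{proof}

The next proposition is the only a priori estimate that we need.

\begin{proposition}[Entropy estimate]\label{p:ent}
Define
\[
X_t:=\int_{\T^d}H(\rho_t),\qquad Y:=\sup_{t\leq T}X_t+\int_{Q_T}\kappa\,\de(\mu+q).
\]
Then $\E[Y^2]^{1/2}\leq CS^2\epsilon\|F_3^\epsilon\|_\infty$.
\end{proposition}

\begin{proof}
Let $h(z)=\int_0^z\kappa$. This function vanishes near zero and is constant on $[4L,\infty)$.
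Taylor's formula gives $[h](z)=H(z)+h(\br)(z-\br)$, so conservation of mass gives $\int_{\T^d}[h](\rho_t)=X_t$.
We claim that \eqref{eq:trunc} remains valid for $\varphi=1$ and $\eta=h$. That is, almost surely for all $t\in[0,T]$,
\begin{equation}\label{eq:balance}
X_t+\int_{Q_t}\kappa\,\de q=\int_{Q_t}\kappa\,\de\mu+\mathcal M_t,\qquad
\mathcal M_t:=-\sqrt\epsilon\sum_k\int_0^t\Big(\int_{\T^d}[\kappa\sigma](\rho)\nabla f_k^\epsilon\Big)\cdot\de B^k .
\end{equation}

Only a cutoff at infinity is needed.
Let $\zeta$ be smooth and nonincreasing, with $\zeta=1$ on $(-\infty,0]$ and $\zeta=0$ on $[1,\infty)$. For $M>4L$ put $\zeta_M=\zeta(\cdot-M)$.
Apply \eqref{eq:trunc} with $\varphi=1$ and $\eta=h\zeta_M$, for which $\dot\eta=\kappa+h(4L)\dot\zeta_M$.
As $M\to\infty$, the left-hand side tends to $X_t$ for every $t$, by dominated convergence.
Two terms on the right contain $\dot\zeta_M$.
The first is bounded, uniformly in $t$, by a constant times
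\[
(\mu+q)\big(\T^d\times[M,M+1]\times[0,T]\big),
\]
whose expectation tends to zero by Definition \ref{d:sol}(ii) and (v).
The second is a martingale. Since $|[\dot\zeta_M\sigma](z)|\leq\mathbf 1_{\{z\geq M\}}\sup_{[0,z]}|\sigma|$, the bounds \eqref{eq:jensen} and \eqref{eq:osc} show that its expected quadratic variation is at most a constant times
\[
\epsilon\|F_3^\epsilon\|_\infty\,\E\int_0^T\!\!\int_{\T^d}\mathbf 1_{\{\rho\geq M\}}\big(1+\rho+\sigma^2(\rho)\big),
\]
which also tends to zero.
By Doob's inequality, along a subsequence both terms vanish almost surely and uniformly in $t$. This proves \eqref{eq:balance}.

Now put $\delta=S^2\epsilon\|F_3^\epsilon\|_\infty$. The definition of $\mu$ gives $\int_{Q_T}\kappa\,\de\mu\leq T\delta$.
The martingale $\mathcal M$ is square integrable because $[\kappa\sigma]$ is bounded.
As $q\geq0$, taking expectations in \eqref{eq:balance} gives $\E X_t\leq T\delta$.
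Doob's inequality, \eqref{eq:jensen} and Lemma \ref{l:dom}(i) then yield
\[
\E\sup_{t\leq T}\mathcal M_t^2\leq4\epsilon\|F_3^\epsilon\|_\infty\,\E\int_0^T\|[\kappa\sigma](\rho_t)\|_{L^2}^2\,dt\leq C\delta\int_0^T\E X_t\,dt\leq C\delta^2 .
\]
Finally, \eqref{eq:balance} gives $Y\leq3T\delta+2\sup_{t\leq T}|\mathcal M_t|$.
\end{proof}

\subsection{The central limit theorem in $L^2(\Omega)$}\label{s:l2}

\begin{theorem}[Central limit theorem in $L^2(\Omega)$]\label{t:l2}
Let $\rho^\epsilon$ be a stochastic kinetic solution of \eqref{eq:spde} under Assumptions \ref{a:data}, \ref{a:noise} and \ref{a:coef}.
Let $\tau\in\{2,\infty\}$ and $\beta>\frac d2+1-\frac2\tau$, and let $\mathcal E_\epsilon$ be given by \eqref{eq:rate}. Then
\begin{equation}\label{eq:main}
\E\|v^\epsilon-v\|^2_{L^\tau([0,T];H^{-\beta}(\T^d))}\leq C\,\alpha^{-2}\Lambda^2S^4\,\mathcal E_\epsilon ,
\end{equation}
with $C=C(d,T,\beta,\ell,L,C_0)$. Moreover $\mathcal E_\epsilon\to0$ in the regime \eqref{eq:regime}.
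\end{theorem}

\begin{proof}
Conservation of mass gives $\hat v_0^\epsilon=0=\hat v_0$, so we fix $n\neq0$.
Let $w=\epsilon^{-1/2}[\theta](\rho)$. By Lemma \ref{l:dom}(iii),
\begin{equation}\label{eq:e1}
\sup_{t\leq T}|\hat v_n^\epsilon(t)-\hat w_n(t)|\leq\sup_{t\leq T}\|v^\epsilon(t)-w(t)\|_{L^1}\leq C\epsilon^{-1/2}Y .
\end{equation}

Apply \eqref{eq:trunc} with $\eta=\theta$ and $\varphi=e_n$, divide by $\sqrt\epsilon$, and subtract \eqref{eq:modes}. Since $\theta(\br)=1$, we find
\[
\de(\hat w_n-\hat v_n)=-\lambda_n(\hat w_n-\hat v_n)\,\de t+\epsilon^{-1/2}\big(R\,\de t+\de V\big)+\de N,
\]
with zero initial value, where
\begin{align*}
R_t&=\int_{\T^d}\Big(\big[\theta(\dot\phi-\dot\phi(\br))+\tfrac\epsilon2F_1^\epsilon\theta\dot\sigma^2\big](\rho_t)\,\Delta e_n+\big[\theta(\dot\nu-\dot\nu(\br))\big](\rho_t)\cdot\nabla e_n\Big),\\
V_t&=\int_{Q_t}e_n\,\dot\theta\,\de(\mu-q),\\
N_t&=\sum_k\int_0^t\Big(\int_{\T^d}[\theta\dot\sigma](\rho)f_k^\epsilon\nabla e_n-[\dot\theta\sigma](\rho)e_n\nabla f_k^\epsilon+\sigma(\br)(f_k^\epsilon-f_k)\nabla e_n\Big)\cdot\de B^k .
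\end{align*}
The process $V$ is continuous, because every other term in the equation is. Variation of constants gives
\[
\hat w_n(t)-\hat v_n(t)=\underbrace{\epsilon^{-1/2}\int_0^te^{-\lambda_n(t-s)}(R_s\,ds+\de V_s)}_{=:U_t}+\underbrace{\int_0^te^{-\lambda_n(t-s)}\,\de N_s}_{=:Z_t}.
\]

We estimate $U$ pathwise. Lemma \ref{l:dom}(i) and (ii) give
\[
|R_t|\leq C|n|^2\big(\Lambda Y+S^2\epsilon F_1^\epsilon\big).
\]
Since $|\dot\theta|\leq C\kappa$, the total variation of $V$ is at most $CY$.
As $\operatorname{Re}\lambda_n\geq4\pi^2\alpha|n|^2$, the time integral absorbs the factor $|n|^2$, and
\begin{equation}\label{eq:e2}
\sup_{t\leq T}|U_t|\leq C\alpha^{-1}\epsilon^{-1/2}\big(\Lambda Y+S^2\epsilon F_1^\epsilon\big).
\end{equation}
By Proposition \ref{p:ent}, the right-hand sides of \eqref{eq:e1} and \eqref{eq:e2} have second moments at most
\begin{equation}\label{eq:e3}
C\alpha^{-2}\Lambda^2S^4\,\epsilon\big(\|F_1^\epsilon\|_\infty+\|F_3^\epsilon\|_\infty\big)^2 .
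\end{equation}

To estimate $Z$, apply \eqref{eq:bessel}, \eqref{eq:jensen} and \eqref{eq:Dn}, in this order, to the three terms in $N$. With Lemma \ref{l:dom}(i) we obtain
\begin{align*}
\frac{d}{dt}\langle N\rangle_t
&\leq C\Big(|n|^2\|[\theta\dot\sigma](\rho_t)\|_{L^2}^2+\|F_3^\epsilon\|_\infty\|[\dot\theta\sigma](\rho_t)\|_{L^2}^2+S^2|n|^2D_n^\epsilon\Big)\\
&\leq CS^2|n|^2\Big(\big(1+\|F_3^\epsilon\|_\infty\big)Y+D_n^\epsilon\Big).
\end{align*}
Lemma \ref{l:conv} with $\gamma=4\pi^2\alpha|n|^2$ and Proposition \ref{p:ent} now give, for both values of $\tau$,
\begin{equation}\label{eq:e4}
\E\|Z\|_{L^\tau(0,T)}^2\leq C\alpha^{-1}S^4\,|n|^{2-\frac4\tau}\Big(\epsilon\|F_3^\epsilon\|_\infty+\epsilon\|F_3^\epsilon\|_\infty^2+D_n^\epsilon\Big).
\end{equation}

The sum of \eqref{eq:e3} and \eqref{eq:e4} bounds $\E\|\hat v_n^\epsilon-\hat v_n\|^2_{L^\tau(0,T)}$ up to a constant, and
\[
\|v^\epsilon-v\|^2_{L^\tau([0,T];H^{-\beta})}\leq\sum_{n\neq0}|n|^{-2\beta}\|\hat v_n^\epsilon-\hat v_n\|^2_{L^\tau(0,T)} .
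\]
The condition on $\beta$ says that $\sum_{n\neq0}|n|^{2-\frac4\tau-2\beta}<\infty$, so \eqref{eq:main} follows.
The first two terms of $\mathcal E_\epsilon$ vanish in the regime \eqref{eq:regime}. The last one vanishes by \eqref{eq:Dn} and dominated convergence.
\end{proof}

\subsection{The central limit theorem in probability and unbounded initial data}

The proof of the main theorem is completed by Chebyshev's inequality.
At no extra cost we drop Assumption \ref{a:data}, since Section 3 of \cite{CF23}, unlike its main theorem, allows $\rho_0$ to be unbounded.
The exponents $\tau$ and $\beta$ are as in Theorem \ref{t:l2}.

\begin{theorem}[Central limit theorem in probability]\label{t:prob}
Let Assumptions \ref{a:noise} and \ref{a:coef} hold, and let $\rho^\epsilon$ be a stochastic kinetic solution of \eqref{eq:spde} starting from an $\F_0$-measurable random constant $\rho_0>0$.
For all $0<\ell\leq L<\infty$ there is a constant $C$ such that, for all $\epsilon>0$ and $a>0$,
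\begin{equation}\label{eq:prob}
\P\big(\|v^\epsilon-v\|_{L^\tau([0,T];H^{-\beta}(\T^d))}>a\big)\leq\P\big(\rho_0\notin[\ell,L]\big)+Ca^{-2}\mathcal E_\epsilon .
\end{equation}
In particular $v^\epsilon\to v$ in probability in the regime \eqref{eq:regime}. Under Assumption \ref{a:data} the first term on the right is zero.
\end{theorem}

\begin{proof}
We may assume that $A=\{\ell\leq\rho_0\leq L\}$ has positive probability.
Since $A\in\F_0$, under $\P(\,\cdot\mid A)$ the $B^k$ are still independent Brownian motions, $\rho^\epsilon$ still satisfies Definition \ref{d:sol}, and $v$ still satisfies \eqref{eq:modes}.
Theorem \ref{t:l2} and Chebyshev's inequality under this measure give \eqref{eq:prob}.
For the convergence, let $\epsilon\to0$, and then $\ell\to0$ and $L\to\infty$.
\end{proof}

\begin{remark}[Comparison of the rates]\label{r:rates}
The mean square bound in \cite[Theorem 3.3]{CF23} has the form of \eqref{eq:rate}, with $(\epsilon\|F_3^\epsilon\|_\infty)^{1/2}$ in place of $\epsilon\|F_3^\epsilon\|_\infty$, and with the first two terms multiplied by $(1+\epsilon\|F_3^\epsilon\|_\infty)^b$ for an exponent $b\geq\frac32$.
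It follows from \eqref{eq:main}, because $x\leq x^{1/2}(1+x)^{1/2}$.

The bound in probability in \cite[Theorem 3.10]{CF23} has two parts: a series coming from the Moser iteration, and $C/a$ times the square root of the mean square bound.
Since $1\wedge x\leq\sqrt x$, estimate \eqref{eq:prob} gives this bound with the series removed.
The final display of that proof is printed without the square root, although the preceding Markov inequality contains it. For each fixed $a$, estimate \eqref{eq:prob} gives the printed form as well.
\end{remark}

Polynomial growth of the coefficients is needed only to integrate \eqref{eq:main} against the law of an unbounded $\rho_0$.

\begin{corollary}\label{c:unbounded}
In the setting of Theorem \ref{t:prob}, suppose that $\rho_0\geq r$ and $\dot\phi(\rho_0)\geq r$ almost surely, for some $r\in(0,1]$.
Suppose also that, for some $k_*,g_*\geq0$ and almost every $z\geq\frac14$,
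\[
|\sigma(z)|\leq c\,z^{k_*+1},\qquad|\dot\sigma(z)|\leq c\,z^{k_*},\qquad|\ddot\phi(z)|+|\ddot\nu(z)|\leq c\,z^{g_*}.
\]
Then, with $C$ independent of $\epsilon$,
\[
\E\|v^\epsilon-v\|^2_{L^\tau([0,T];H^{-\beta}(\T^d))}\leq C\big(1+\E\rho_0^{\,2g_*+4k_*+4}\big)\,\mathcal E_\epsilon .
\]
\end{corollary}

\begin{proof}
We condition on events in $\F_0$ as before. On $\{r\leq\rho_0<1\}$, Theorem \ref{t:l2} applies directly.
On $\{K\leq\rho_0<2K\}$, for $K=1,2,4,\dots$, a change of variables in Definition \ref{d:sol} shows that $\rho^\epsilon/K$ is a solution for the coefficients $K^{-1}(\phi,\nu,\sigma)(K\,\cdot)$.
Its kinetic measure is $K^{-2}$ times the image of $q$ under $z\mapsto z/K$, and its fluctuation and limit are $v^\epsilon/K$ and $v/K$.
For this equation we may take $\ell=1$, $L=2$ and $\alpha=r$, and we have $S\leq CK^{k_*}$ and $\Lambda\leq CK^{g_*+1}$.
By \eqref{eq:main}, the conditional second moment of $\|v^\epsilon-v\|_{L^\tau([0,T];H^{-\beta})}$ is at most $CK^{2g_*+4k_*+4}\mathcal E_\epsilon$.
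Multiply by the probability of the event and sum over $K$.
\end{proof}

The growth conditions in Corollary \ref{c:unbounded} follow from \cite[Assumption 2.8]{CF23}, and a positive lower bound on $\dot\phi(\br)$ is part of the linear theory in \cite[Section 2.2]{CF23}.
The proof of \cite[Theorem 3.3]{CF23} uses $(2g_*+4)(k_*+1)\leq p$, where $\rho_0\in L^p(\Omega)$. This inequality makes the moment in the corollary finite.

\end{document}
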